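\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\ve{\varepsilon}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\VV{\mathbb{V}}
\def\cA{\mathcal{A}}
\def\cU{\mathcal{U}}
\def\cZ{\mathcal{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}{Definition}

\title{The height of random suffix trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the height of a random (compact) suffix tree is concentrated on two consecutive integers, and that its law is asymptotically that of the height of a PATRICIA trie built on independent strings. The result covers memoryless sources, positive Markov chains and H\"older Gibbs measures. A variational formula locates the two integers up to a bounded term, and for memoryless sources we find them explicitly. The variance of the height is at most $\frac14+o(1)$.
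\end{abstract}

\section{Introduction}

A text that will be searched many times is best indexed once, and the classical index is Weiner's suffix tree \cite{We}. The suffixes of the text are separated letter by letter, and only the nodes at which a separation takes place are kept. In other words, the suffix tree is the PATRICIA trie of the suffixes. Its height $H_n$, where $n$ is the number of suffixes, is the largest number of branching nodes that a search can meet.

Tries and PATRICIA tries of independent strings from a memoryless source obey a binomial splitting recurrence. Fuchs, Hwang and Zacharovas \cite{FHZ} turned this recurrence into a general theory of the variance of additive statistics, and listed suffix trees among the related structures. A suffix tree obeys no such recurrence, since its strings overlap. A central question of the subject is how much of the theory of independent strings survives the overlaps and the memory of the source. We answer it for the height.

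\paragraph{Results of this paper.}
Let $p_w$ be the probability of the word $w$, and put
\[
 a:=-\lim_{k\to\infty}\frac1k\log\max_{|w|=k}p_w,\qquad
 R(s):=as+\lim_{k\to\infty}\frac1k\log\sum_{|w|=k}p_w^s,\qquad
 L:=\frac{\log n}a.
\]
For the sources of Definition~\ref{def} below, we show in Theorem~\ref{main} that $H_n\in\{k_n-1,k_n\}$ with probability tending to one, where
\[
 k_n=L+\min_{s\ge1}\left(\frac s2+\frac{LR(s)}{as}\right)+O(1).
\]
The total variation distance between $H_n$ and the height of the PATRICIA trie of $n$ independent strings tends to zero. The variance of $H_n$ oscillates, and its limit points fill the interval $[0,\frac14]$.

For Markov sources the formula leads to a dichotomy,
\[
 k_n=\frac{\log n}a+O(1)+
 \begin{cases}
 \dfrac{\sqrt{2h\log n}}a,&\text{if }h>0,\\[3mm]
 \dfrac{\log\log n-\log\log\log n}{2b},&\text{if }h=0.
 \end{cases}
\]
Here $h$ is the entropy of the graph of the most probable cycles and $b>0$ is a constant. For memoryless sources we also determine the bounded term. For example, a text of fair coin flips has, with high probability,
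\[
 H_n=\left\lfloor\log_2n+\sqrt{2\log_2n}-\tfrac12+o(1)\right\rfloor .
\]

\paragraph{Suffix trees and tries.}
Jacquet and Szpankowski showed that suffix trees behave like tries for the depth of a typical leaf \cite{JS94} and for the expected size \cite{JS16}. The analogy has limits. The variances of the two profiles differ \cite{GW}. The height of the \emph{uncompressed} suffix tree is essentially the length of the longest repeat, and its law is displaced from that of the trie because repeats come in clumps of shifted copies; see \cite{DSR,KO}. Our result says that compression removes the effect of this clumping on the height.

\paragraph{Earlier work on the height.}
For compact suffix trees, Szpankowski \cite{Sz} proved the law of large numbers $H_n\sim L$ under mixing conditions. We are not aware of a sharper result, even for fair coin flips.

More is known for independent strings. Pittel \cite{Pi} found the first term for mixing sources, and Devroye \cite{De05} gave general concentration inequalities. For binary memoryless sources, the second term of the PATRICIA height is $\sqrt{2\log_2n}$ in the symmetric case (Pittel and Rubin \cite{PR}; see also \cite{De92}). It is $\frac12\log_{p/q}\log n$ when the letters have probabilities $p>q$ (Drmota, Magner and Szpankowski \cite{DMS}). Knessl and Szpankowski \cite{KS} predicted the concentration of the symmetric PATRICIA height by non-rigorous methods. Drmota, Fuchs, Hwang and Neininger \cite{DFHN} proved two-point concentration for symmetric digital search trees.

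Bounding the height by counting tuples of strings with a long common prefix is a classical device \cite{Pi,Sz}, and an optimization of the type above appears for binary memoryless sources in \cite{DMS}. The new steps here are the matching lower bound for sources with memory and, above all, the treatment of overlaps.

Section~\ref{s2} introduces the sources and the trees. Section~\ref{s3} contains the estimates for independent strings, and Section~\ref{s4} the main theorem. Markov and memoryless sources are worked out in Section~\ref{s5}. Section~\ref{s6} treats finite texts with an end marker.

\section{Sources, suffix trees and combs}\label{s2}

Let $\cA$ be a finite alphabet with at least two letters. A \emph{source} is a stationary sequence $(X_i)_{i\in\mathbb Z}$ of letters. Words are finite and strings are infinite. Put $S_i:=X_iX_{i+1}\cdots$, and let $\mu$ be the law of $S_1$. The set of strings that begin with $w$ is $[w]$, and $p_w:=\mu([w])$. The prefix of length $j$ of $w$ is $w_j$.

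\begin{Def}\label{def}
A source is admissible if all $p_w$ are positive and the following hold.
\begin{itemize}
\item[{\bf(Q)}] There is $Q\ge1$ with $Q^{-1}p_up_v\le p_{uv}\le Qp_up_v$ for all words $u,v$.
\item[{\bf(M)}] The total variation distance $\beta(g)$ between the joint law of $(X_i)_{i\le0}$ and $(X_i)_{i>g}$ and the product of their laws is $O(g^{-3})$.
\end{itemize}
\end{Def}

Memoryless sources, stationary Markov chains of any order with positive transition probabilities, and Gibbs measures of H\"older potentials on the full shift \cite{Bo} are admissible. So are their letter-to-letter images. From now on the source is admissible.

By summation, {\bf(Q)} extends to an event before a given position and an event after it. It also shows that replacing one letter of $w$ changes $p_w$ by a bounded factor. With $\delta:=\min_\alpha p_\alpha/Q$, every letter $\alpha$ satisfies
\begin{equation}\label{delta}
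 \delta p_w\le p_{w\alpha},\,p_{\alpha w}\le(1-\delta)p_w .
\end{equation}
Let $\pi_k:=\max_{|w|=k}p_w$ and $Z_k(s):=\sum_{|w|=k}p_w^s$. By Fekete's lemma, applied in both directions, the limits $a$ and $R(s)$ exist and
\begin{equation}\label{fekete}
 Q^{-1}\le\pi_ke^{ak}\le Q,\qquad Q^{-s}\le Z_k(s)e^{k(as-R(s))}\le Q^s\qquad(s\ge1).
\end{equation}
We have $a>0$ by \eqref{delta}. Since $Z_k(s)/\pi_k^s$ is nonincreasing and at least $1$, the function $R$ is nonincreasing and $0\le R(s)\le R(1)=a$.

Write $|Y\wedge Y'|$ for the length of the longest common prefix of two strings. If $i<j$ and $|S_i\wedge S_j|\ge k$, then $X_i\cdots X_{j-1}$ determines the next $k$ letters. Hence
\begin{equation}\label{repeat}
 \PP(|S_i\wedge S_j|\ge k)\le Q\pi_k\qquad(i\ne j).
\end{equation}

\paragraph{Trees and combs.}
Given finitely many distinct strings, a word is \emph{branching} if two of the strings begin with it and differ in the next letter. The branching words are the internal nodes of the PATRICIA trie. The \emph{height} is the largest number of branching prefixes of one of the strings. We write $H_n$ for the height when the strings are $S_1,\dots,S_n$, and $H_n^*$ when they are $n$ independent strings of law $\mu$.

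A \emph{comb of order $k$} is a sequence of distinct strings $(Y_0,\dots,Y_k)$ with
\[
 |Y_0\wedge Y_k|<|Y_1\wedge Y_k|<\dots<|Y_{k-1}\wedge Y_k|.
\]
The height is at least $k$ exactly when the strings contain such a comb. For $k>|u|$, a \emph{$(u,k)$-comb} is a comb of order $k-|u|$ whose strings all begin with $u$. Three facts will be used repeatedly.
\begin{itemize}
\item Every subsequence of a comb is a comb.
\item A comb of order $k>|u|$ whose last string begins with $u$ contains a $(u,k)$-comb.
\item The last $j$ strings of a $(u,k)$-comb have a common prefix of length $k-j+1$.
\end{itemize}

\paragraph{Poisson processes.}
We use two standard results; see \cite{LP}. By the \emph{Mecke formula}, if $\Xi$ is a Poisson process of intensity $\lambda$ and $F\ge0$, then
\[
 \EE\sum_{\substack{Y_1,\dots,Y_j\in\Xi\\ \text{distinct}}}F(Y_1,\dots,Y_j;\Xi\setminus\{Y_1,\dots,Y_j\})
 =\int\EE F(y_1,\dots,y_j;\Xi)\,\mathrm d\lambda^{\otimes j}.
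\]
By the \emph{Harris inequality}, bounded increasing functions of $\Xi$ have nonnegative covariance. For increasing events $A_i$ it implies
\begin{equation}\label{assoc}
 0\le\PP\Bigl(\bigcap_iA_i^c\Bigr)-\prod_i\PP(A_i^c)\le\sum_{i<j}\mathrm{Cov}(1_{A_i},1_{A_j}),
\end{equation}
an inequality of the kind introduced by Newman \cite{Ne}. Indeed, $\sum_{i<j}1_{A_i}-1_{A_1\cup\dots\cup A_{j-1}}$ is increasing. So the covariance of $A_1\cup\dots\cup A_{j-1}$ and $A_j$ lies between $0$ and $\sum_{i<j}\mathrm{Cov}(1_{A_i},1_{A_j})$, and \eqref{assoc} follows by induction.

\medskip
\noindent\textbf{Notations.}
The integer $n$ is always large. Positive constants $c,C$ and implied constants may depend on the source and on other fixed parameters, but not on $n$. We put
\[
 f(s):=\frac s2+\frac{LR(s)}{as},\qquad \ell:=\min_{s\ge1}f(s).
\]
We also need a finite version of $f$. With $M:=\lfloor L\rfloor$ and $y(w):=-\log p_w-a|w|$, let
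\[
 \tilde Z(s):=\sum_{|w|=M}e^{-sy(w)},\qquad \tilde f(s):=\frac s2+\frac{\log\tilde Z(s)}{as}.
\]
By \eqref{fekete}, $\tilde f=f+O(1)$ uniformly on $[1,\infty)$. Let $\sigma$ minimize $\tilde f$ there. Then $f(\sigma)$ and $\tilde f(\sigma)$ both equal $\ell+O(1)$.

\begin{lem}\label{size}
We have $c\log L\le\ell\le2\sqrt L$ and $\sigma\asymp\ell$.
\end{lem}
\begin{proof}
Changing one letter in a most probable word of length $j$ gives $j$ different words of probability at least $c\pi_j$. By \eqref{fekete}, $e^{jR(s)}\ge je^{-Cs}$. The choice $j=\lceil e^{Cs+1}\rceil$ gives $R(s)\ge e^{-C's}$.

Next, $f(\sigma)\le f(2\sigma)+O(1)$ and $R(2\sigma)\le R(\sigma)$ imply $LR(\sigma)/(a\sigma)\le\sigma+O(1)$. Thus $\sigma\ge c\log L$ and $\sigma/2-O(1)\le\ell\le3\sigma/2+O(1)$. Finally, $\ell\le f(\sqrt L)\le2\sqrt L$.
\end{proof}

In particular, every fixed power of $L$ is $e^{O(\ell)}$, and $e^{O(\ell)}=n^{o(1)}$.

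\section{Combs among independent strings}\label{s3}

In this section $\Xi$ is a Poisson process of strings with intensity $n\mu$. Put $K:=L^5$, and call a word $v$ \emph{heavy} if $np_v\ge K$. Let $\cU$ be the set of words that are not heavy but whose proper prefixes are. Every string has exactly one prefix in $\cU$. By \eqref{delta} and \eqref{fekete},
\begin{equation}\label{line}
 \delta K\le np_u<K,\qquad cL\le|u|\le L\qquad(u\in\cU).
\end{equation}
There are at most $n$ heavy words, and $|\cU|\le n$.

For $u\in\cU$ and $k>|u|$, let $q_u(k)$ be the probability that $\Xi$ contains a $(u,k)$-comb. For integers $k\le|u|$, put $q_u(k):=1$. The quantity that governs the height is
\[
 \Lambda_k:=\sum_{u\in\cU}q_u(k).
\]
The \emph{side sets} of a word $w$ are $\Delta_j(w):=[w_j]\setminus[w_{j+1}]$, for $0\le j<|w|$. We call $w$ \emph{complete} if $\Xi$ meets $[w]$ and all side sets of $w$. Put $W_k:=\sum_{|w|=k}\PP(w\text{ is complete})$.

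\subsection{From one level to the next}

\begin{prop}\label{ratio}
Uniformly for $k\ge L+\ell/2$ and $u\in\cU$, we have $q_u(k)=O(e^{-C'\ell})$ for every fixed $C'$, and
\[
 W_k\le C\Lambda_k,\qquad \Lambda_{k+1}\le Ce^{-a(k-L)}\Lambda_k.
\]
\end{prop}
\begin{proof}
Let $r$ be a large constant and $\xi:=n\pi_{k-r}=O(e^{-a(k-L)})$. Below, $z$ and $z'$ range over the words of length $k-r$ that begin with $u$. The last $r+1$ strings of a $(u,k)$-comb lie in one set $[z]$. Hence $q_u(k)\le\sum_z(np_z)^{r+1}\le K\xi^r$, which proves the first claim.

Let $\cZ$ be the set of those $z$ for which some $(u,k)$-comb has its last string in $[z]$. Suppose that $z\ne z'$ both belong to $\cZ$. A comb that ends in $[z]$ has at most one string in $[z']$, whereas $[z']$ contains at least $r+1$ strings. So $r$ strings in $[z']$ can be deleted without removing $z$ from $\cZ$. For $r$ large, the Mecke formula gives
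\[
 \PP(z\in\cZ,\ |\cZ|\ge2)\le K\xi^{r-1}\PP(z\in\cZ)\le\tfrac12\PP(z\in\cZ).
\]
Therefore $\sum_z\PP(z\in\cZ)\le2\sum_z\PP(\cZ=\{z\})\le2q_u(k)$.

A complete word of length $k$ that begins with $u$ has a prefix in $\cZ$, so $W_k\le2|\cA|^r\Lambda_k$. Deleting the penultimate string of a $(u,k+1)$-comb leaves a $(u,k)$-comb, which ends in the same set $[z]$ as the deleted string. The Mecke formula now gives $q_u(k+1)\le\sum_znp_z\PP(z\in\cZ)\le2\xi q_u(k)$.
\end{proof}

\subsection{An upper bound}

\begin{prop}\label{upper}
There is $\tau\asymp\ell$ such that $\Lambda_k\le\exp\bigl(\tau(L+\ell-k)+C\ell\bigr)$ for all integers $k$.
\end{prop}
\begin{proof}
Let $s:=\lceil\sigma\rceil$ and $\tau:=as-R(s)$. For $k<s$ the bound follows from $\Lambda_k\le n$. Let $k\ge s$. Each side set of $u\in\cU$, and $[u]$ itself, has intensity at least $\delta K$. So $u$ is complete with probability at least $\frac12$. As the side sets are disjoint from $[u]$,
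\begin{equation}\label{extend}
 q_u(k)\le2\,\PP(\Xi\text{ contains a comb of order $k$ whose last string begins with }u).
\end{equation}
Thus $\Lambda_k$ is at most twice the expected number of combs of $s$ strings with a common prefix $v$ of length $k-s+1$. Given the last string, the $(i+1)$st string shares $|v|+i$ letters with it, so it lies in a set of measure at most $Qp_v\pi_i$. Hence
\[
 \Lambda_k\le n^sZ_{k-s+1}(s)\,e^{-as^2/2+O(s)}.
\]
By \eqref{fekete} and $R(s)\le a$, the logarithm of the right side is
\[
 as(L-k+s/2)+kR(s)+O(s)=as(f(s)-\ell)+\tau(L+\ell-k)+O(\ell).
\]
It remains to note that $f(s)\le f(\sigma)+\frac12=\ell+O(1)$.
\end{proof}

\subsection{A lower bound}

\begin{lem}\label{word}
Let $w=xv$ with $|v|=s\ge1$, and suppose that $np_x\ge\lambda$, where $\lambda\asymp1$. Then
\[
 \PP(w\text{ is complete})\ge c\Bigl(\frac\lambda{p_x}\Bigr)^sp_w\prod_{1\le j<s}\mu\bigl(\Delta_{|x|+j}(w)\bigr).
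\]
\end{lem}
\begin{proof}
Lowering the intensity, we may assume that $np_x=\lambda$. For $j\le|x|$, the set $\Delta_j(w)$ has intensity at least $\delta\lambda(1-\delta)^{j-|x|}$. So $\Xi$ meets all these sets with probability at least $c$. The other $s$ sets have total intensity at most $\lambda$. Apply $1-e^{-t}\ge te^{-t}$ to each of them.
\end{proof}

\begin{prop}\label{lower}
There is an integer $k=L+\ell+O(1)$ with $W_k\ge e^{-C\ell}$.
\end{prop}
\begin{proof}
Consider the law $\nu(w):=e^{-\sigma y(w)}/\tilde Z(\sigma)$ on $\cA^M$, and let $\bar y$ be the mean of $y$ under $\nu$. Since $\sigma>1$, we have $\tilde f'(\sigma)=0$. This gives
\begin{equation}\label{saddle}
 \log\tilde Z(\sigma)+\sigma\bar y=\frac{a\sigma^2}2,\qquad \ell=\sigma-\frac{\bar y}a+O(1).
\end{equation}

We first show that $\nu$ gives enough mass to a bounded window around $\bar y$. Let $U,U'$ be independent words of law $\nu$. Since $-\log Q\le y\le CL$ on $\cA^M$, the event $\{y(U)\le\bar y+1,\ y(U')\ge\bar y-1\}$ has probability at least $cL^{-2}$. For $0\le j\le M$, let $U^{(j)}$ consist of the first $j$ letters of $U$ and the last $M-j$ letters of $U'$. Consecutive words $U^{(j)}$ differ in at most one letter. So on this event some $j$ satisfies $|y(U^{(j)})-\bar y|\le C$.

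For $|x|=|x'|=j$, condition {\bf(Q)} gives $\nu(xz)\nu(x'z')\le Q^{4\sigma}\nu(xz')\nu(x'z)$. Summing over $x'$ and $z$ shows that the law of $U^{(j)}$ is at most $Q^{4\sigma}\nu$. Consequently
\[
 \nu(|y-\bar y|\le C)\ge cL^{-3}Q^{-4\sigma}=e^{-O(\ell)}.
\]
By \eqref{saddle}, each word in this window has $\nu$-mass $e^{-a\sigma^2/2+O(\ell)}$. The window therefore contains at least $e^{a\sigma^2/2-O(\ell)}$ words.

Every prefix $x$ of such a word has $y(x)\le\bar y+C'$, where $C':=C+2\log Q$. Delete the last $d:=\lceil(\bar y+C')/a\rceil=O(\ell)$ letters. This leaves at least $e^{a\sigma^2/2-O(\ell)}$ different words $x$ of length $M-d$, all with $np_x\ge1$.

Let $v$ be a most probable word of length $s:=\lceil\sigma\rceil$. Its prefixes satisfy $p_{v_j}\ge\pi_s/(Q\pi_{s-j})\ge Q^{-3}e^{-aj}$. By Lemma~\ref{word} and \eqref{delta}, each $xv$ is complete with probability at least $e^{-a\sigma^2/2-O(\ell)}$. These words have length $M-d+s$, which is $L+\ell+O(1)$ by \eqref{saddle}.
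\end{proof}

Define $k_n$ as the largest integer $k$ with $\Lambda_k\ge e^{-a\ell/2}$. Proposition~\ref{upper} gives $k_n\le L+\ell+O(1)$. By Proposition~\ref{ratio}, each step down from the level of Proposition~\ref{lower} multiplies $\Lambda_k$ by at least $ce^{a\ell}$, so a bounded number of steps brings it above $1$. Therefore
\begin{equation}\label{kn}
 k_n=L+\ell+O(1),\qquad \Lambda_{k_n-1}\ge ce^{a\ell/2},\qquad \Lambda_{k_n+1}<e^{-a\ell/2}.
\end{equation}

\section{The height of suffix trees}\label{s4}

\begin{thm}\label{main}
Let the source be admissible, and put $\theta_n:=\exp(-\Lambda_{k_n})$. Then $k_n=L+\ell+O(1)$, and both $H=H_n$ and $H=H_n^*$ satisfy
\[
 \PP(H=k_n-1)=\theta_n+O(e^{-c\ell}),\qquad \PP(H=k_n)=1-\theta_n+O(e^{-c\ell}).
\]
In particular, the total variation distance between $H_n$ and $H_n^*$ is $O((\log n)^{-c})$. Moreover,
\[
 \EE(H)=k_n-\theta_n+o(1),\qquad \VV(H)=\theta_n(1-\theta_n)+o(1),
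\]
and the set of limit points of $\VV(H)$ is $[0,\frac14]$.
\end{thm}

\paragraph{Ideas of the proof.}
We cut the text into independent blocks, so that only overlaps inside a block remain. By Proposition~\ref{upper}, supplying $j$ strings for free raises the expected number of combs by at most $e^{O(j\ell)}$. Overlaps at distance larger than a big multiple of $\ell$ are too rare to make up for this.

Two kinds of short overlaps remain. A word that overlaps itself at a short distance is nearly periodic, and there are too few such words to carry a deep comb. A comb may also be a shifted copy of another comb, which is the clumping seen for the longest repeat. But then most of its last strings are preceded by the same letter. A deep comb has many strings, and so this is unlikely.

\subsection{Independent blocks}

Let $1\le B\le\sqrt n$ be an integer. A \emph{block} is a two-sided sequence of letters, and it contributes its suffixes $S_1,\dots,S_B$. The suffix $S_i$ carries the \emph{mark} $X_{i-1}$. In the \emph{block model}, the blocks form a Poisson process whose intensity is $n/B$ times the law of the source. Let $H^{[B]}$ be the height of the PATRICIA trie of all the suffixes contributed. Put $G:=\lceil3L\rceil$.

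\begin{lem}\label{blocks}
Let $B=\lfloor\sqrt n\rfloor$. Uniformly for $k\le G$,
\[
 \PP(H_n\ge k)=\PP(H^{[B]}\ge k)+O(n^{-1/5}),\qquad
 \PP(H_n^*\ge k)=\PP(H^{[1]}\ge k)+O(n^{-1/5}).
\]
\end{lem}
\begin{proof}
By \eqref{repeat}, in each of these models no two strings share $G$ letters, except with probability $O(1/n)$. We therefore count only combs whose common prefixes are all shorter than $G$. Such combs are determined by the first $G$ letters of their strings.

Let $\varphi(N)$ be the probability that $N$ independent blocks contain such a comb of order $k$. A comb uses at most $k+1$ blocks. Deleting blocks at random shows that
\begin{equation}\label{delete}
 0\le\varphi(N')-\varphi(N)\le(k+1)(N'-N)/N'\qquad(N\le N').
\end{equation}
Averaging over a Poisson number of blocks, we get $\varphi(N)=\PP(H^{[B]}\ge k)+O(Ln^{-1/4})$ whenever $N=(n/B)(1+O(n^{-1/4}))$. The same argument with $B=1$ and $N=n$ proves the second claim.

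For the first claim, cut $\mathbb Z$ into intervals of length $B$ separated by gaps of length $g:=\lfloor n^{1/4}\rfloor$. By {\bf(M)}, any $O(\sqrt n)$ consecutive intervals, each extended by $G$ letters, may be replaced by independent ones at a cost $O(\sqrt n\,\beta(g-G))=O(n^{-1/4})$. Since $N:=\lfloor n/(B+g)\rfloor$ intervals fit into $[1,n]$, we have $\PP(H_n\ge k)\ge\varphi(N)-O(n^{-1/4})$.

Conversely, translate the intervals by a uniform random offset. At most $N+2$ of them meet $[1,n]$. A given comb of order $k$ has a string starting in a gap with probability at most $(k+1)g/B$. By stationarity, $\PP(H_n\ge k)\le\varphi(N+2)+O(Ln^{-1/4})$.
\end{proof}

An \emph{occurrence} of a word $v$ is a block together with a position $i\in[1,B]$ such that $S_i\in[v]$. Put
\[
 \eta(v,D):=Q\Bigl(\sum_{d>D}\pi_d+Bp_v\Bigr).
\]
If $i\le B$ and the event $F$ depends only on $S_i$, then
\begin{equation}\label{peel}
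 \sum_{1\le i'<i-D}\PP(S_{i'}\in[v],\,F)\le\eta(v,D)\,\PP(F).
\end{equation}
Indeed, the first $\min(i-i',|v|)$ letters of the occurrence at $i'$ lie before position $i$, and {\bf(Q)} applies.

Consider sets of $j$ occurrences of $v$ that use exactly $m$ blocks, and in which occurrences in the same block are more than $D$ apart. By iterating \eqref{peel} and applying the Mecke formula, we see that their expected number is at most
\begin{equation}\label{tuples}
 \binom{j-1}{m-1}(np_v)^m\,\eta(v,D)^{j-m}.
\end{equation}

\subsection{Overlaps}

\begin{prop}\label{overlap}
Fix $C_0$. The following estimates hold uniformly for $1\le B\le\sqrt n$.
\begin{itemize}
\item[(a)] $\PP(H^{[B]}<k)=e^{-\Lambda_k}+O(e^{-c\ell})$ for $|k-L-\ell|\le C_0$.
\item[(b)] $\PP(H^{[B]}\ge k)=O\bigl((k-L)e^{-a(k-L)}\bigr)$ for $k\ge L+2\ell$.
\item[(c)] $\PP(H^{[B]}<L-C\log L)=O(1/n)$ for a suitable $C$.
\end{itemize}
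\end{prop}
\begin{proof}
Let $k\ge L+\ell-C_0$ and $\kappa:=k-L$. Put
\[
 D:=\lceil C_1\ell\rceil,\qquad \eta:=\max_{u\in\cU}\eta(u,D),\qquad \ve:=2\sqrt{K\eta}.
\]
By \eqref{line} and Lemma~\ref{size}, $\eta=O(e^{-aD})$. By Proposition~\ref{upper}, we can fix $C_1$ so large that
\begin{equation}\label{eps}
 \ve e^\tau\le\tfrac12,\qquad \ve^j(1+\Lambda_{k-j})^2\le e^{-j\ell}\qquad(j\ge1).
\end{equation}
Note that $2K\eta\le\ve$. The integer $r$ below is a large constant, chosen after $C_1$.

\medskip\noindent\emph{Step 1: heavy words branch.}
Let $v$ be a heavy word followed by one letter, so that $np_v\ge\delta K$ and $|v|\le L$. Test the positions $1,1+|v|,1+2|v|,\dots$ of a block. By {\bf(Q)}, the block has an occurrence of $v$ with probability at least $1-\exp(-Bp_v/(Q|v|))$. Hence $v$ has no occurrence in any block with probability at most $\exp(-cL^4)$.

With probability $1-O(1/n)$, all such words $v$ therefore occur. On this event every $(u,k)$-comb with $u\in\cU$ extends to a comb of order $k$, and the height is at least $\max_{u\in\cU}|u|$. A most probable word of length $\lceil L-C\log L\rceil$ is heavy if $C$ is large, which proves (c).

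\medskip\noindent\emph{Step 2: nearly periodic words.}
Write $u^{(d)}$ for $u$ without its first $d$ letters. Call $u\in\cU$ \emph{regular} if $u^{(D)}$ has no period $\le2D$. An irregular word is the prefix in $\cU$ of an eventually periodic string, which is determined by the period and the first $3D$ letters. So there are at most $2D|\cA|^{3D}=e^{O(\ell)}$ irregular words.

Suppose that there is a $(u,k)$-comb with $u$ irregular. Its last $r$ strings are occurrences of a word $v$ of length $k-r+1$ that begins with $u$. By \eqref{repeat}, the probability that two suffixes of one block, at distance at most $\kappa$, share $k-r+1$ letters is $O(\kappa e^{-a\kappa})$. If this does not happen, we apply \eqref{tuples} with distance $\kappa$ and sum over $m$ and $v$. Both $np_v$ and $\eta(v,\kappa)$ are $O(e^{-a\kappa})$, so we obtain the bound
\[
 \sum_vnp_v\bigl(np_v+\eta(v,\kappa)\bigr)^{r-1}\le2D|\cA|^{3D}K\,(Ce^{-a\kappa})^{r-1}=O(e^{-a\kappa})
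\]
for large $r$. Thus an irregular word carries a $(u,k)$-comb with probability $O(\kappa e^{-a\kappa})$.

\medskip\noindent\emph{Step 3: the upper bound for the height.}
Let $u$ be regular. Two occurrences of $u$ in the same block are more than $D$ apart. Call an occurrence of $u$ \emph{isolated} if it is the only one in its block. The marked suffixes at isolated occurrences form a Poisson process $\Xi_u$. Its intensity is at most $n$ times the law of $(X_0,S_1)$ restricted to $S_1\in[u]$. The missing mass is the expected number of non-isolated occurrences, which is at most $2K\eta\le\ve$.

The number $J_u$ of non-isolated occurrences is independent of $\Xi_u$. By \eqref{tuples},
\[
 \PP(J_u=j)\le\sum_{m\le j/2}\binom{j-1}{m-1}K^m\eta^{j-m}\le\ve^j\qquad(j\ge1).
\]
If there is a $(u,k)$-comb and $J_u=j$, then $\Xi_u$ contains a $(u,k-j)$-comb, or $k-j\le|u|$. So the probability that there is a $(u,k)$-comb and $J_u\ge1$ is at most $\sum_{j\ge1}\ve^jq_u(k-j)$.

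Let $A_u$ be the event that $\Xi_u$ contains a $(u,k)$-comb. It is increasing in the process of blocks, and $\PP(A_u)\le q_u(k)$. By \eqref{assoc} and Step~2,
\begin{equation}\label{UB}
 \PP(H^{[B]}\ge k)\le1-\prod_{u\in\cU}(1-q_u(k))+\sum_{j\ge1}\ve^j\Lambda_{k-j}+O(\kappa e^{-a\kappa}).
\end{equation}
By Proposition~\ref{upper} and \eqref{eps}, the right side is at most
\[
 \sum_{j\ge0}\ve^j\Lambda_{k-j}+O(\kappa e^{-a\kappa})\le2e^{\tau(\ell-\kappa)+C\ell}+O(\kappa e^{-a\kappa}).
\]
This proves (b).

From now on $|\kappa-\ell|\le C_0$. Since $q_u(k)=O(e^{-\ell})$, the product in \eqref{UB} is $e^{-\Lambda_k}+O(e^{-\ell})$. With \eqref{eps}, this gives $\PP(H^{[B]}<k)\ge e^{-\Lambda_k}-O(e^{-c\ell})$. It remains to prove the reverse inequality.

\medskip\noindent\emph{Step 4: diverse combs.}
Put $t:=\lfloor\ell/2\rfloor$. Call a comb \emph{diverse} if, for every letter $\alpha$, at least $2r$ of its last $t$ strings have a mark different from $\alpha$. For regular $u$, let $A_u^\circ$ be the event that $\Xi_u$ contains a diverse $(u,k)$-comb. This event is also increasing.

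Add to $\Xi_u$ an independent Poisson process that carries the missing intensity. In the resulting process the strings have intensity $n\mu$ on $[u]$, and the marks are independent given the strings. By \eqref{delta}, each mark differs from a given letter with conditional probability at least $\delta$. A comb chosen from the strings alone is therefore diverse with probability $1-O(e^{-c\ell})$. Exactly $j$ points are added with probability at most $\ve^j$, and so
\[
 \PP(A_u^\circ)\ge(1-O(e^{-c\ell}))\,q_u(k)-\sum_{j\ge1}\ve^jq_u(k-j).
\]
By Proposition~\ref{ratio}, the $e^{O(\ell)}$ irregular words contribute $O(e^{-\ell})$ to $\Lambda_k$. Using \eqref{eps}, we get
\begin{equation}\label{first}
 \sum_{u\text{ regular}}\PP(A_u^\circ)\ge(1-O(e^{-c\ell}))\Lambda_k-O(e^{-\ell}).
\end{equation}

\medskip\noindent\emph{Step 5: short overlaps of two words.}
Let $u\ne u'$ be regular. They cannot occur at the same position. Suppose that $u'$ occurs $d$ positions after $u$, where $1\le d\le D$. Then $u^{(d)}$ is a prefix of $u'$, because otherwise $u'$ would be a factor of a proper prefix of $u$, and hence heavy. When $u^{(d)}$ is a prefix of $u'$ and $1\le d\le D$, we say that \emph{$u'$ follows $u$ at distance $d$}.

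Each pair has at most one such alignment. If $u'$ follows $u$ at distances $d<d'$, then $u^{(d)}$ has period $d'-d$. If $u'$ follows $u$ at distance $d$ and $u$ follows $u'$ at distance $d'$, then $u$ has period $d+d'$. Both contradict regularity.

By \eqref{delta}, $np_{u^{(d)}}\le K\delta^{-d}$. In view of \eqref{line}, at most $D\delta^{-D-1}=e^{O(\ell)}$ words follow a given $u$. The constant in this exponent does not depend on $r$.

\medskip\noindent\emph{Step 6: covariances.}
Fix regular words $u\ne u'$. Call a block \emph{shared} if it has occurrences of $u$ and $u'$ that are more than $D$ apart. By \eqref{peel}, the number $J$ of shared blocks is Poisson with mean at most $2K\eta\le\ve$. It is independent of the other blocks. A shared block gives at most one point to $\Xi_u$ and at most one to $\Xi_{u'}$.

Suppose first that neither word follows the other. An unshared block then contains at most one of the two words. So the unshared parts of $\Xi_u$ and $\Xi_{u'}$ are independent. By monotonicity, $\PP(A_u^\circ\cap A_{u'}^\circ\cap\{J=0\})\le\PP(A_u^\circ)\PP(A_{u'}^\circ)$. Therefore
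\[
 \mathrm{Cov}(1_{A_u^\circ},1_{A_{u'}^\circ})\le\sum_{j\ge1}\ve^jq_u(k-j)\,q_{u'}(k-j).
\]
The sum over all such pairs is at most $\sum_{j\ge1}\ve^j\Lambda_{k-j}^2=O(e^{-\ell})$.

Suppose next that $u'$ follows $u$ at distance $d$. In an unshared block that contains $u$, every occurrence of $u'$ is marked by the $d$th letter of $u$. Assume that $A_{u'}^\circ$ holds and $J\le r$. By diversity, at least $r$ of the last $t$ strings of the comb come from blocks that do not contain $u$. These strings have a common prefix of length $k-t+1$.

The existence of $r$ such points of $\Xi_{u'}$ depends only on the blocks without $u$, so it is independent of $A_u^\circ$. It has probability at most $K\xi^{r-1}$, where $\xi:=n\pi_{k-t+1}=O(e^{-a\ell/2})$. Hence
\[
 \PP(A_u^\circ\cap A_{u'}^\circ)\le q_u(k)K\xi^{r-1}+\sum_{j>r}\ve^jq_u(k-j).
\]
By Step~5, Proposition~\ref{upper} and \eqref{eps}, the sum over all such pairs is at most
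\[
 e^{O(\ell)}\bigl(\xi^{r-1}+e^{-r\ell}\bigr),
\]
where the constant in the exponent is independent of $r$. This is $O(e^{-\ell})$ for large $r$.

Finally, Step~1, \eqref{assoc} and \eqref{first} give
\[
 \PP(H^{[B]}<k)\le\prod_{u\text{ regular}}(1-\PP(A_u^\circ))+O(e^{-\ell})\le e^{-\Lambda_k}+O(e^{-c\ell}).
\]
This proves (a).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Apply Lemma~\ref{blocks} and Proposition~\ref{overlap}(a) with $k=k_n-1$, $k_n$ and $k_n+1$. By \eqref{kn}, this gives the estimates for $\PP(H=k_n-1)$ and $\PP(H=k_n)$. The bound on the total variation distance follows since $\ell\ge c\log L$.

For the mean and the variance, it suffices to show that the values of $H$ outside $\{k_n-1,k_n\}$ contribute $o(1)$ to $\EE(H-k_n)^2$. Let $C'$ be a large constant. The values with $|H-k_n|\le C'\ell$ contribute $O(\ell^2e^{-c\ell})$. By Lemma~\ref{blocks} and Proposition~\ref{overlap}(b),(c), the other values below $G$ have total probability $O(L^{-3})$, and so contribute $O(1/L)$. For $j\ge G$, \eqref{repeat} gives $\PP(H\ge j)\le Qn^2\pi_{j-1}$. These values contribute $O(L^2/n)$.

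Now fix $\theta\in(0,1)$. For large $k$, let $n$ be the least integer with $\PP(H_n^*<k)\le\theta$. Then $k=O(\log n)$. Deleting one string at random, as in \eqref{delete}, shows that $\PP(H_n^*<k)=\theta+O(k/n)$. Hence $k=k_n$ for large $k$, and $\theta_n\to\theta$ along these values of $n$. Every number in $[0,\frac14]$ is therefore a limit point of $\theta_n(1-\theta_n)$. \qed

\section{Applications}\label{s5}

We now evaluate the centering for the two classical families of sources. All statements also hold for $H_n^*$.

\subsection{Markov sources}

Consider a stationary Markov chain on $\cA$ with transition probabilities $p_{ij}>0$. Call a cycle of letters \emph{optimal} if the geometric mean of its transition probabilities is maximal. Let $e^h$ be the spectral radius of the graph formed by the edges of the optimal cycles. Then $h\ge0$, and $h>0$ exactly when two different simple optimal cycles have a letter in common.

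\begin{thm}\label{markov}
The maximal geometric mean is $e^{-a}$.
\begin{itemize}
\item[(a)] If $h>0$, then
\[
 k_n=\frac{\log n}a+\frac{\sqrt{2h\log n}}a+O(1).
\]
\item[(b)] If $h=0$, then $R(s)\asymp e^{-bs}$ for some $b>0$, and
\[
 k_n=\frac{\log n}a+\frac{\log\log n-\log\log\log n}{2b}+O(1).
\]
\end{itemize}
\end{thm}

The behaviour of $R$ is an instance of the max-plus asymptotics of Perron roots \cite{ABG}. We include the short argument.

\begin{proof}
Let $e^{-a'}$ be the maximal geometric mean. The edge weights $-\log p_{ij}-a'$ have no negative cycle. So the shortest-path distances $d_i$ from a fixed letter satisfy
\[
 c_{ij}:=-\log p_{ij}-a'+d_i-d_j\ge0 .
\]
The optimal cycles are the cycles on which $c_{ij}$ vanishes. Up to a bounded factor, $p_w$ equals $\exp(-a'|w|-\sum c_{ij})$, with the sum taken along $w$. Thus $a'=a$, and $e^{R(s)}$ is the spectral radius of the matrix $(e^{-sc_{ij}})$. Letting $s\to\infty$ shows that $R(s)$ decreases to $h$.

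If all $c_{ij}$ vanish, then $R(s)=h=\log|\cA|$. Otherwise $z(s):=e^{R(s)}-e^h$ is positive and tends to zero. It is a root of a monic polynomial whose coefficients are finite sums of real exponentials in $s$. For large $s$, each nonzero coefficient has the exact order of one exponential. The two largest terms in the equation must be within a bounded factor of each other. Hence $\log z(s)=-bs+O(1)$, with $b$ in a finite set. By continuity $b$ is eventually constant, and it is positive because $z(s)\to0$. So $R(s)-h\asymp e^{-bs}$.

If $h>0$, then $f(s)\ge s/2+Lh/(as)\ge\sqrt{2hL/a}$. Equality holds up to $o(1)$ at $s=\sqrt{2hL/a}$, which proves (a).

If $h=0$, let $s_0$ solve $Le^{-bs_0}=s_0$. Then $s_0=(\log L-\log\log L)/b+O(1)$ and $f(s_0)=s_0/2+O(1)$. For $s\ge s_0$ we have $f(s)\ge s_0/2$. For $s\le s_0$ we have $f(s)\ge s/2+ce^{b(s_0-s)}\ge s_0/2-O(1)$. Thus $\ell=s_0/2+O(1)$, which proves (b).
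\end{proof}

\subsection{Memoryless sources}

Let the letters be independent. Let $p=e^{-a}$ be the largest letter probability, and let $m$ be the number of letters that attain it. If $m=1$, let $pe^{-b}$ be the second largest probability, attained by $m'$ letters. Define
\[
 \chi_n:=L-\frac12+\frac{\log(m(1-p))}a+
 \begin{cases}
 \sqrt{\dfrac{2L\log m}a},&\text{if }m\ge2,\\[4mm]
 \dfrac1{2b}\log\dfrac{2eb^2m'L}{a\log L},&\text{if }m=1.
 \end{cases}
\]

\begin{thm}\label{iid}
For every $\ve>0$,
\[
 \PP\bigl(\lfloor\chi_n-\ve\rfloor\le H_n\le\lfloor\chi_n+\ve\rfloor\bigr)\to1.
\]
\end{thm}

Thus the height equals $\lfloor\chi_n\rfloor$ with high probability, unless $\chi_n$ is close to an integer. For binary alphabets, the first two terms of $\chi_n$ are those found for PATRICIA tries in \cite{PR,DMS}.

\begin{proof}
Put $\rho(s):=\sum_\alpha p_\alpha^s$, so that $R(s)=\log(\rho(s)/p^s)$ and $h=\log m$. If $m=1$, then $R(s)=m'e^{-bs}(1+O(e^{-cs}))$. By Theorem~\ref{markov}, $\chi_n=L+\ell+O(1)$.

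If $m\ge2$, let $\omega:=\sqrt{2L(\log m)/a}$. If $m=1$, let $\omega$ solve $Lm'e^{-b\omega}=a\omega/(2b)$, so that
\[
 \omega=\frac1b\log\frac{2b^2m'L}{a\log L}+o(1).
\]
Let $k=\chi_n+O(1)$ and $s:=\lfloor\omega\rfloor$, and put
\[
 E:=a\omega\Bigl(L-k+\frac{\omega-1}2\Bigr)+\omega\log(1-p).
\]
We have $kR(\omega)=a\omega^2/2+\omega\log m+O(1)$ if $m\ge2$, and $kR(\omega)=a\omega/(2b)+o(1)$ if $m=1$. In both cases $E+kR(\omega)=a\omega(\chi_n-k+o(1))$. By Lemma~\ref{blocks} and Proposition~\ref{overlap}(a), it is enough to show that
\begin{equation}\label{sharp}
 \log\Lambda_k=E+kR(\omega)+O(\log\omega).
\end{equation}

For the upper bound, let $\gamma_j$ be the probability that $j$ independent strings, in a given order, form a comb. Then $\gamma_1=1$. Conditioning on the first letters gives
\[
 \gamma_{j+1}=\rho(j+1)\gamma_{j+1}+(\rho(j)-\rho(j+1))\gamma_j .
\]
Since $\rho(j)-\rho(j+1)=m(1-p)p^j(1+O(e^{-cj}))$, it follows that
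\[
 \gamma_{s+1}\asymp\rho(s)\gamma_s\asymp(m(1-p))^sp^{s(s+1)/2}.
\]
In \eqref{extend}, classify the combs by the prefix $x$ of length $k-s$ of their last string, and sum over $u$. Counting the last $s$ strings bounds the contribution of $x$ by $2(np_x)^s\rho(s)\gamma_s$. Counting the last $s+1$ strings bounds it by $2(np_x)^{s+1}\gamma_{s+1}$. The smaller of the two is at most $C(np_x)^\omega\gamma_{s+1}$. Therefore
\[
 \Lambda_k\le Cn^\omega\rho(\omega)^{k-s}\gamma_{s+1}.
\]
Now $s\omega-s(s+1)/2=\omega(\omega-1)/2+O(1)$ and $s(R(\omega)-\log m)=O(1)$. So $\log\Lambda_k\le E+kR(\omega)+O(1)$.

For the lower bound, first let $m=1$ and $j:=\lfloor a\omega/(2b)\rfloor$. Consider the words $xv$ of length $k$ with $|v|=s$ in which $x$ has $j$ letters of probability $pe^{-b}$ and all other letters have probability $p$. If $m\ge2$, use only letters of probability $p$, and read $j=bj=0$ below. In both cases
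\[
 \lambda:=np_x=e^{a(L-k+s)-bj}\asymp1 .
\]
By Lemma~\ref{word}, each of these words is complete with probability at least
\[
 c\lambda^s(1-p)^sp^{s(s+1)/2}=\exp(E-bj\omega+O(1)).
\]
If $m\ge2$, there are $m^k=\exp(kR(\omega)+o(1))$ such words. If $m=1$, then $km'=(j+O(1))e^{b\omega}$, and by Stirling's formula their number is
\[
 \binom{k-s}j(m')^j=\exp(bj\omega+j+O(\log\omega))=\exp(bj\omega+kR(\omega)+O(\log\omega)).
\]
Since $W_k\le C\Lambda_k$, this proves \eqref{sharp}.
\end{proof}

\section{Texts with an end marker}\label{s6}

We have followed the usual probabilistic convention of using $n$ infinite suffixes. In practice one indexes a finite text $X_1\cdots X_n\#$, where $\#$ is a new symbol. Let $H_n^\#$ be the height of its suffix tree.

\begin{thm}
For every admissible source, the total variation distance between $H_n^\#$ and $H_n$ tends to zero.
\end{thm}
\begin{proof}
By Theorem~\ref{main}, it suffices to compare the two probabilities that the height is at least $k$, for $k=L+\ell+O(1)$. Put $\kappa:=k-L$. We may assume that no two of $S_1,\dots,S_n$ share $G$ letters. Then $H_n^\#\ge H_{n-G}$. The proof of Lemma~\ref{blocks} applies unchanged to $H_{n-G}$, so $\PP(H_n^\#\ge k)\ge\PP(H_n\ge k)-o(1)$.

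Conversely, suppose that $H_n^\#\ge k$. Then the marked suffixes contain a $(u,k)$-comb for some $u\in\cU$. If none of its members starts in the last $G$ positions of $[1,n]$, it is also a comb of infinite suffixes. By the argument of Step~1 above, applied to one block of length $n$, we then have $H_n\ge k$ except with probability $O(1/n)$.

Otherwise $u$ occurs in the last $G$ positions, and a word $v$ of length $k-r+1$ that begins with $u$ occurs $r$ times. Here $r$ is a large constant. By \eqref{repeat}, we may discard the event that two of these occurrences are within distance $\kappa$. We may also discard the event that two of them start in the last $2G$ positions.

Then $r-1$ occurrences of $v$ end before the last $G$ positions. By {\bf(Q)} and \eqref{peel} with $B=n$, this has probability at most
\[
 \sum_{u\in\cU}QGp_u\sum_{v:\,[v]\subseteq[u]}np_v\,(Ce^{-a\kappa})^{r-2}\le QGK(Ce^{-a\kappa})^{r-2},
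\]
which tends to zero for large $r$.
\end{proof}

\section{Conclusions}

For admissible sources, the overlaps between suffixes have no asymptotic effect on the law of the height. The first term of the height depends only on the most probable words. The second term measures how many words are nearly as probable, and it ranges from order $\log\log n$ to order $\sqrt{\log n}$. The variance is bounded, and it oscillates as the mass moves from one level to the next.

Our proofs use the positivity in \eqref{delta} throughout. They do not cover chains with forbidden transitions, where a letter with a single successor never creates a branching node. For general Markov sources we have located the two values only up to a bounded term, and an explicit formula like that of Theorem~\ref{iid} remains to be found.

\begin{thebibliography}{99}
\bibitem{ABG} M.~Akian, R.~Bapat and S.~Gaubert. Asymptotics of the Perron eigenvalue and eigenvector using max-algebra. \emph{C. R. Acad. Sci. Paris S\'er. I} 327 (1998), 927--932.
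\bibitem{Bo} R.~Bowen. \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}. Lecture Notes in Math. 470, Springer, 1975.
\bibitem{De92} L.~Devroye. A note on the probabilistic analysis of Patricia trees. \emph{Random Structures Algorithms} 3 (1992), 203--214.
\bibitem{De05} L.~Devroye. Universal asymptotics for random tries and PATRICIA trees. \emph{Algorithmica} 42 (2005), 11--29.
\bibitem{DSR} L.~Devroye, W.~Szpankowski and B.~Rais. A note on the height of suffix trees. \emph{SIAM J. Comput.} 21 (1992), 48--53.
\bibitem{DFHN} M.~Drmota, M.~Fuchs, H.-K.~Hwang and R.~Neininger. Node profiles of symmetric digital search trees: concentration properties. \emph{Random Structures Algorithms} 58 (2021); arXiv:1711.06941.
\bibitem{DMS} M.~Drmota, A.~Magner and W.~Szpankowski. Asymmetric R\'enyi problem. \emph{Combin. Probab. Comput.} 28 (2019); arXiv:1711.01528.
\bibitem{FHZ} M.~Fuchs, H.-K.~Hwang and V.~Zacharovas. An analytic approach to the asymptotic variance of trie statistics and related structures. \emph{Theoret. Comput. Sci.} 527 (2014), 1--36.
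\bibitem{GW} J.~Gaither and M.~D.~Ward. Variance of the internal profile in suffix trees. arXiv:1605.03390.
\bibitem{JS94} P.~Jacquet and W.~Szpankowski. Autocorrelation on words and its applications: analysis of suffix trees by string-ruler approach. \emph{J. Combin. Theory Ser. A} 66 (1994), 237--269.
\bibitem{JS16} P.~Jacquet and W.~Szpankowski. Average size of a suffix tree for Markov sources. arXiv:1605.02123.
\bibitem{KO} S.~Karlin and F.~Ost. Maximal length of common words among random letter sequences. \emph{Ann. Probab.} 16 (1988), 535--563.
\bibitem{KS} C.~Knessl and W.~Szpankowski. Limit laws for the height in PATRICIA tries. \emph{J. Algorithms} 44 (2002), 63--97.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{Ne} C.~M.~Newman. Normal fluctuations and the FKG inequalities. \emph{Comm. Math. Phys.} 74 (1980), 119--128.
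\bibitem{Pi} B.~Pittel. Asymptotical growth of a class of random trees. \emph{Ann. Probab.} 13 (1985), 414--427.
\bibitem{PR} B.~Pittel and H.~Rubin. How many random questions are necessary to identify $n$ distinct objects? \emph{J. Combin. Theory Ser. A} 55 (1990), 292--312.
\bibitem{Sz} W.~Szpankowski. A generalized suffix tree and its (un)expected asymptotic behaviors. \emph{SIAM J. Comput.} 22 (1993), 1176--1198.
\bibitem{We} P.~Weiner. Linear pattern matching algorithms. In \emph{14th Annual Symposium on Switching and Automata Theory}, IEEE, 1973, 1--11.
\end{thebibliography}

\end{document}
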